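\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RTM}{\mathrm{RTM}}
\newcommand{\RFA}{\mathrm{RFA}}
\newcommand{\Sal}{\mathrm{Sal}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\supp}{\operatorname{supp}}

\title{The finitely presented groups of\\ reversible Turing machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the finitely presented subgroups of the group of reversible Turing machines of Barbieri, Kari and Salo. For every tape dimension, every alphabet with at least two symbols and every number of states, they are exactly the finitely presented groups that virtually embed in a right-angled Artin group. In particular, each of them can be realized by read-only machines on a one-dimensional binary tape. It follows that finitely presented groups of Turing machines are linear over $\ZZ$, are large or virtually abelian, have no distortion elements, and have decidable torsion problem in all dimensions. All four properties are known to fail for finitely generated groups of Turing machines.
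\end{abstract}

\section{Introduction}

\subsection{Turing machines and their groups}

Since the work of Moore \cite{Mo91} and K\r{u}rka \cite{Ku97}, Turing machines have been regarded as dynamical systems acting on arbitrary tapes. Barbieri, Kari and Salo \cite{BKS16,BKS25} allowed a machine to read, write and move within any bounded distance of its head. The reversible machines with tape $\ZZ^d$, $n$ symbols and $k$ states then form a group $\RTM(\ZZ^d,n,k)$. The machines that never write form the subgroup $\RFA(\ZZ^d,n,k)$ of finite-state automata. For $k=1$ this is the topological full group of the full shift.

Much of the work on these groups asks which groups they contain, and how the answer depends on the dimension and on the ability to write. Many kinds of finitely generated subgroups have been found. There are lamplighter groups, and amenable groups that are not residually finite \cite{BKS16}. The torsion problem is decidable for one-dimensional finite-state automata, but becomes undecidable in a finitely generated subgroup once we allow a second dimension or allow writing \cite{BKS16,BKS25,KO08}. There are subgroups with co-NP-complete word problem \cite{Sa20}, and subgroups with distortion elements \cite{CS24}.

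Salo \cite{Sa21} proved that $\RFA(\ZZ,2,1)$ contains all right-angled Artin groups, and that its class of subgroups is closed under commensurability. This gives many finitely presented examples, such as the fundamental groups of closed hyperbolic $3$-manifolds \cite{Ag13}. In this paper we show that it gives all of them, even if the machines may write and the tape has any dimension.

\subsection{Our results and comparisons with earlier work}

A group \emph{virtually embeds} in another if one of its finite-index subgroups does. Our main result, Theorem~\ref{thm:main}, says that for all $d,k\ge1$ and $n\ge2$,
\begin{quote}
\emph{a finitely presented group embeds in $\RTM(\ZZ^d,n,k)$ if and only if it virtually embeds in a right-angled Artin group.}
\end{quote}
The `if' part is Salo's theorem, and the `only if' part is new.

In Section~\ref{sec:tapes}, we compare the action of a finitely presented group on the infinite tape with its action on a periodic tape. On a periodic tape, all cells of a residue class share one memory location. We give the cells their own memory one residue class at a time. Each step turns out to be a finite sequence of \emph{bendings}, which modify the action along a cut in a fixed finite $2$-complex.

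In Section~\ref{sec:cubes}, we show that each bending can be matched by attaching a cylinder to a virtually special cube complex in the sense of Haglund and Wise \cite{HW08}. The outcome is Theorem~\ref{thm:factor}, which applies to every homomorphism from a finitely presented group to $\RTM(\ZZ^d,n,k)$, injective or not.

In Section~\ref{sec:subgroups}, we deduce the classification and its consequences. These include linearity and a strong Tits alternative. They also show that the Heisenberg group and the Baumslag--Solitar group $\mathrm{BS}(1,2)$ are not groups of Turing machines in any dimension. In Section~\ref{sec:comp}, we return to the torsion problem. The dependence on dimension found in \cite{BKS16} disappears for finitely presented groups: a single algorithm works for all of them.

Earlier obstructions to embedding solvable groups in topological full groups, due to Le Boudec and Matte Bon \cite{LM22}, come from the growth of orbits. Growth bounds get weaker as $d$ increases, and machines that write can have orbits of exponential growth. Finite presentations have been used to pass from a subshift to a subshift of finite type by Matui \cite{Ma06}, and finitely presented covers of topological full groups are studied in \cite{BO26}.

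Several of our tools are borrowed. Periodic tapes were used in \cite{BKS16} to prove local embeddability in finite groups. Bending is a standard way to deform representations \cite{JM87}, and our cuts are thickened versions of Dunwoody's tracks \cite{Du85}. Iterated extensions by commuting letters appear in the theory of limit groups over right-angled Artin groups \cite{CK15}. Genevois and Tessera \cite{GT24} studied lamplighter groups through the quasi-median geometry of their finitely presented approximations, which is close in spirit to our approach.

\subsection{Preliminaries}

Groups act on the right, and maps are composed from left to right when written as products. Distances in $\ZZ^d$ are taken in the maximum norm.

\subsubsection{Machines.}
Let $\Sigma=\{0,\dots,n-1\}$ and let $Q$ be a set of $k$ states. A \emph{configuration} is a triple $(x,p,q)\in\Sigma^{\ZZ^d}\times\ZZ^d\times Q$, consisting of a tape, a head position and a state. A \emph{machine of radius at most $r$} is a map on configurations given by a local rule
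\[
\Sigma^{[-r,r]^d}\times Q\to\Sigma^{[-r,r]^d}\times Q\times[-r,r]^d .
\]
The rule rewrites the pattern around the head, changes the state and moves the head. The group $\RTM(\ZZ^d,n,k)$ consists of the machines that have an inverse machine, and $\RFA(\ZZ^d,n,k)$ of those among them that never change the tape. This is the moving head model of \cite{BKS16}.

A set of configurations is \emph{local} if membership depends only on the state and on the pattern within a bounded distance of the head. By compactness of $\Sigma^{\ZZ^d}\times Q$, every cover of a local set by local sets has a finite subcover. The \emph{support} $\supp\sigma$ of a machine $\sigma$ is the set of configurations that it does not fix. It is local.

\subsubsection{Cube complexes.}
We refer to \cite{BH99,HW08} for the following standard material. All our cube complexes are nonpositively curved, meaning that vertex links are flag simplicial complexes. Their fundamental groups are torsion-free. A \emph{local isometry} is a combinatorial map that embeds each link as a full subcomplex. It is injective on fundamental groups. A subcomplex $D$, not necessarily connected, is \emph{locally convex} if its inclusion is a local isometry. Equivalently, a cube of dimension at least two lies in $D$ whenever all its edges at some corner do. Two edges are \emph{parallel} if they are related by the equivalence relation generated by being opposite sides of a square.

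For a finite simple graph $\Gamma$, the \emph{right-angled Artin group} $A_\Gamma$ is generated by the vertices of $\Gamma$, subject to adjacent vertices commuting. Making the generators involutions gives the \emph{right-angled Coxeter group} $W_\Gamma$. The group $A_\Gamma$ is the fundamental group of the Salvetti complex $\Sal_\Gamma$, which has one vertex and a torus for each clique of $\Gamma$. A local isometry $X\to\Sal_\Gamma$ amounts to orienting the edges of $X$ and labeling them by vertices of $\Gamma$ so that:
\begin{itemize}
\item[(S1)] opposite sides of a square have the same label and orientation, and consecutive sides have adjacent labels;
\item[(S2)] each vertex has at most one incoming and at most one outgoing edge with any given label;
\item[(S3)] two half-edges at a vertex that have adjacent labels span a corner of a square.
\end{itemize}
A compact connected cube complex is \emph{virtually special} if some finite cover has a local isometry to a Salvetti complex. Its fundamental group then virtually embeds in a right-angled Artin group.

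\section{From the periodic tape to the infinite tape}\label{sec:tapes}

In this section and the next, we fix a finitely presented group $G=\langle S\mid R\rangle$ and a homomorphism $\rho:G\to\RTM(\ZZ^d,n,k)$. Let $m\ge2$ bound the lengths of the relators, and let $r\ge1$ bound the radii of the machines $\rho(s)^{\pm1}$ for $s\in S$. Put
\[
\ell=(4m+4)r+1,\qquad T=(\ZZ/\ell\ZZ)^d,\qquad P=\Sigma^T\times T\times Q .
\]
Thus $P$ is the finite set of configurations on the torus $T$.

\subsection{Machines with registers}

We use $P$ as a new set of states. Let $\MM=\RTM(\ZZ^d,n,|P|)$ be the corresponding group of machines, and let $Z=\Sigma^{\ZZ^d}\times\ZZ^d\times P$ be its set of configurations.

Consider $z=(x,p,(y,u,q))\in Z$. We call the symbols $y_j$, $j\in T$, the \emph{registers}. The \emph{color} of a cell $c\in\ZZ^d$ is $u+c-p\in T$. For $J\subseteq T$, the \emph{$J$-tape} of $z$ has at a cell $c$ of color $j$ the symbol $y_j$ if $j\in J$, and the symbol $x_c$ otherwise. So all cells of a color $j\in J$ share the register $y_j$.

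\begin{definition}
For $J\subseteq T$ and $s\in S^{\pm1}$, the machine $\rho_J(s)$ applies the local rule of $\rho(s)$ to $q$ and the $J$-tape around $p$. It writes each output symbol in the cell or register from which the corresponding input symbol was read, updates $q$, and adds the movement vector to both $p$ and $u$.
\end{definition}

\begin{lemma}\label{lem:registers}
Each $\rho_J$ extends to a homomorphism $G\to\MM$, and $\ker\rho_\emptyset=\ker\rho$.
\end{lemma}

The machines $\rho_T(g)$ never access the tape, so they induce an action of $G$ on $P$. This is the action obtained by running the local rules of the generators on the torus. We denote its kernel by $H$. It is a normal subgroup of finite index.

\subsection{Cocycles and bending}

Let $L$ be the finite cover of the presentation complex of $G$ with fundamental group $H$. Its vertex set is $\Omega=G/H$. It has an edge $(\omega,s)$ from $\omega$ to $\omega s$ for each $\omega\in\Omega$ and $s\in S$, and a $2$-cell for each vertex and each relator.

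A \emph{cocycle} with values in a group $\Lambda$ assigns an element $\varphi(e)\in\Lambda$ to each edge of $L$, so that the product around the boundary of every $2$-cell is trivial. We write $\varphi(\gamma)$ for the product along a path $\gamma$, where edges crossed backwards contribute their inverses. Two cocycles $\varphi,\psi$ are \emph{equivalent} if there are elements $g_\omega\in\Lambda$ with $\psi(e)=g_\omega^{-1}\varphi(e)g_{\omega'}$ for every edge $e$ from $\omega$ to $\omega'$. We regard $\rho_J$ as the cocycle $(\omega,s)\mapsto\rho_J(s)$.

\begin{definition}
A \emph{seam} is a pair $(B,I)$, where $B$ is a connected subgraph of $L$ and $I$ is a set of vertices of $B$, with the following property. If the boundary of a $2$-cell uses an edge of $B$ with exactly one endpoint in $I$, then this boundary lies entirely in $B$.
\end{definition}

Let $\varphi$ be a cocycle, $(B,I)$ a seam and $\omega_0$ a vertex of $B$. Suppose that $t\in\Lambda$ commutes with $\varphi(\gamma)$ for every loop $\gamma$ in $B$ based at $\omega_0$. For a vertex $\omega$ of $B$, put $t_\omega=\varphi(\gamma)^{-1}t\varphi(\gamma)$, where $\gamma$ is any path in $B$ from $\omega_0$ to $\omega$. The \emph{bending of $\varphi$ by $t$} is given by
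\[
\varphi^t(e)=t_\omega^{\,1_I(\omega)-1_I(\omega')}\varphi(e)
\]
for edges $e$ of $B$ from $\omega$ to $\omega'$, and by $\varphi^t(e)=\varphi(e)$ for all other edges. Here $1_I$ is the indicator function of $I$.

Since $t_\omega\varphi(e)=\varphi(e)t_{\omega'}$, the same formula holds with $e$ replaced by any path in $B$. Thus $\varphi^t$ and $\varphi$ agree on loops in $B$. The boundary of a $2$-cell is either such a loop or uses no modified edge, so $\varphi^t$ is a cocycle.

\begin{definition}
The bending of an $\MM$-valued cocycle $\alpha$ by $\sigma\in\MM$ is \emph{admissible} if, for every loop $\gamma$ in $B$ based at $\omega_0$, the machine $\alpha(\gamma)$ fixes every point of $\supp\sigma$.
\end{definition}

This condition implies the required commutation, since permutations with disjoint supports commute. The next proposition is the main step of the paper.

\begin{proposition}\label{prop:color}
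Let $J\subseteq T$ and $j\in T\setminus J$. A finite sequence of admissible bendings transforms $\rho_{J\cup\{j\}}$ into a cocycle equivalent to $\rho_J$.
\end{proposition}

The idea is to use the register $y_j$ as a cache. When the head approaches a cell of color $j$, we exchange the contents of that cell and the register. When it leaves, we exchange them again. The exchanges take place in a collar around the cell, where neither symbol is in use. The collar projects to finitely many seams in $L$, and each seam accounts for one bending.

\section{Cube complexes for groups of Turing machines}\label{sec:cubes}

\subsection{Tame actions}

Let $X$ be a connected cube complex with a base vertex, and let $\beta:\pi_1X\to\MM$ be a homomorphism. The resulting action on $Z$ defines a covering $X_Z\to X$, usually disconnected, whose fiber over the base vertex is the set $Z$.

\begin{definition}
The pair $(X,\beta)$ is \emph{tame} if $X$ is compact and virtually special, and every finite subcomplex of $X_Z$ lies in a finite locally convex subcomplex. An $\MM$-valued cocycle is \emph{cubulated} if it is equivalent to $e\mapsto\beta(\varphi(e))$ for some tame pair $(X,\beta)$ and some $\pi_1X$-valued cocycle $\varphi$.
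\end{definition}

On the periodic tape, a torus serves as $X$.

\begin{lemma}\label{lem:base}
The cocycle $\rho_T$ is cubulated.
\end{lemma}

To follow a bending we need a new generator. Let $f:C\to X$ be a based local isometry, with $C$ compact and connected. Let $X^f$ be obtained by attaching the cylinder $C\times[0,1]$ to $X$ along $f$ at both ends. Its links arise from those of $X$ by adding cones over full subcomplexes, so they are flag. Writing $E=f_*(\pi_1C)$, we have
\[
\pi_1X^f=\langle\,\pi_1X,\ t\mid tg=gt\text{ for all }g\in E\,\rangle .
\]

\begin{lemma}\label{lem:special}
If $X$ is compact and virtually special, then so is $X^f$.
\end{lemma}

This lemma follows from known results on finite covers of special complexes, see \cite{Sh23,Li26}. We include a direct proof, based on the canonical completion of Haglund and Wise \cite{HW08}. Tameness is what provides a suitable complex $C$.

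\begin{lemma}\label{lem:envelope}
Let $(X,\beta)$ be tame, let $U\subseteq Z$ be a nonempty local set, and let $F\le\pi_1X$ be a finitely generated subgroup such that $\beta(F)$ fixes $U$ pointwise. Then there is a based local isometry $f:C\to X$, with $C$ compact and connected, such that $E=f_*(\pi_1C)$ contains $F$ and $\beta(E)$ fixes $U$ pointwise.
\end{lemma}

\begin{proposition}\label{prop:bend}
An admissible bending of a cubulated cocycle is cubulated.
\end{proposition}

\subsection{The factorization theorem}

Starting from Lemma~\ref{lem:base}, we can now remove the colors one by one.

\begin{theorem}\label{thm:factor}
Let $G$ be finitely presented, let $\rho:G\to\RTM(\ZZ^d,n,k)$ be a homomorphism, and let $H$ be the kernel of the action of $G$ on $P$. There are a compact virtually special cube complex $X$ and a homomorphism $\varphi:H\to\pi_1X$ with $\ker\varphi\le\ker\rho$. Consequently, $\rho$ factors through a quotient of $G$ that virtually embeds in a right-angled Artin group.
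\end{theorem}

\section{Finitely presented subgroups of $\RTM$}\label{sec:subgroups}

\subsection{The classification}

The converse to Theorem~\ref{thm:factor} is due to Salo. A short proof is included in the appendix for completeness.

\begin{proposition}[Salo \cite{Sa21}]\label{prop:converse}
A group that virtually embeds in a right-angled Artin group embeds in $\RFA(\ZZ^d,n,k)$ for all $d,k\ge1$ and $n\ge2$.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $d,k\ge1$ and $n\ge2$. For a finitely presented group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ embeds in $\RTM(\ZZ^d,n,k)$;
\item $G$ embeds in $\RFA(\ZZ^d,n,k)$;
\item $G$ embeds in $\RFA(\ZZ,2,1)$;
\item $G$ virtually embeds in a right-angled Artin group.
\end{enumerate}
\end{theorem}

\subsection{Linearity and the Tits alternative}

A group is \emph{large} if a finite-index subgroup maps onto the free group of rank two. A \emph{distortion element} of a finitely generated group is an element $g$ of infinite order such that the word length of $g^i$ is $o(i)$.

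\begin{corollary}\label{cor:structure}
Let $G\le\RTM(\ZZ^d,n,k)$ be finitely presented. Then $G$ is linear over $\ZZ$, residually finite and virtually torsion-free, and it has no distortion elements. Every subgroup of $G$ is large or virtually abelian.
\end{corollary}

\begin{corollary}\label{cor:rigid}
If $G$ is finitely presented and not large, then every homomorphism $G\to\RTM(\ZZ^d,n,k)$ has virtually abelian image.
\end{corollary}

This applies to all finitely presented amenable groups, such as polycyclic groups and $\mathrm{BS}(1,2)$, and more generally to finitely presented groups without nonabelian free subgroups.

Theorem~\ref{thm:factor} also says something about finitely generated subgroups. The next statement strengthens the result of \cite{BKS16} that $\RTM(\ZZ^d,n,k)$ is locally embeddable in finite groups, since the approximating groups are residually finite.

\begin{corollary}\label{cor:limit}
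Every finitely generated subgroup of $\RTM(\ZZ^d,n,k)$ is a limit, in the space of marked groups, of groups that virtually embed in right-angled Artin groups.
\end{corollary}

\begin{remark}
It matters that the relations hold on all tapes. Take $d=n=k=2$, and consider the two unit moves together with the machine that adds the scanned bit to the state modulo $2$. They generate $(\ZZ/2\ZZ)\wr\ZZ^2$. Restricted to the tapes satisfying $x_c+x_{c+(1,0)}+x_{c+(0,1)}=0$ modulo $2$ for all $c$, they generate the quotient
\[
\bigl(\mathbb{F}_2[s^{\pm1},t^{\pm1}]/(1+s+t)\bigr)\rtimes\ZZ^2 .
\]
This is Baumslag's finitely presented metabelian group \cite{Ba72} with one generator made an involution. It is neither large nor virtually abelian. So Theorem~\ref{thm:main} does not extend to machines on two-dimensional subshifts of finite type.
\end{remark}

\section{Computability aspects}\label{sec:comp}

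\subsection{The word problem}

Finitely generated linear groups in characteristic zero have word problem solvable in logarithmic space \cite{LZ77}. By Corollary~\ref{cor:structure}, this holds for every finitely presented group of Turing machines. In contrast, $\RFA(\ZZ,2,1)$ has finitely generated subgroups whose word problem is co-NP-complete \cite{Sa20}.

\subsection{The torsion problem}

The subgroup $H$ in Theorem~\ref{thm:factor} is explicit. As a result, the only candidate for the order of an element can be read from a single finite torus.

\begin{theorem}\label{thm:torsion}
Let $G=\langle S\mid R\rangle$ be a finitely presented subgroup of $\RTM(\ZZ^d,n,k)$, and let $P$ be as in Section~\ref{sec:tapes}. If $g\in G$ acts on $P$ with order $e$, then the order of $g$ is $e$ or infinite. In particular, the torsion problem of $G$ is decidable, uniformly in the presentation and the local rules of the generators.
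\end{theorem}

Hence the finitely generated groups with undecidable torsion problem in \cite{BKS16,BKS25} embed in no finitely presented group of Turing machines, whatever its dimension, alphabet and state set.

\section*{Appendix: Proofs}

\subsection*{Proofs for Section~\ref{sec:tapes}}

\begin{proof}[of Lemma~\ref{lem:registers}]
Let $w$ be a word of length at most $m$ over $S^{\pm1}$, and apply $\rho_J$ letter by letter to $z\in Z$. The colors of the cells do not change, because $p$ and $u$ move together. All accessed cells lie within distance $mr$ of the initial head position. Since $\ell>2mr$, they have distinct colors, so their symbols on the $J$-tape are stored in distinct places. On these cells the run therefore copies the run of $\rho(w)$ on the $J$-tape of $z$.

If $w$ is a relator, or $w=ss^{-1}$ with $s\in S^{\pm1}$, it follows that $z$ is fixed. Hence $\rho_J$ is a homomorphism to $\MM$. The machine $\rho_\emptyset(g)$ acts as $\rho(g)$, leaves the registers alone, and adds the head movement to $u$. It is trivial exactly when $\rho(g)$ is. \qed
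\end{proof}

\begin{proof}[of Proposition~\ref{prop:color}]
Write $\alpha=\rho_{J\cup\{j\}}$.

\smallskip\noindent\emph{Step 1: the exchange.}
In any configuration, the boxes of radius $(2m+2)r$ centered at the cells of color $j$ tile $\ZZ^d$. For $z\in Z$, let $c(z)$ be the center of the box containing the head, and let $\delta(z)$ be the distance from the head to $c(z)$. This is the distance to the nearest cell of color $j$. It depends only on $u$, and it changes by at most $r$ when a generator is applied.

Let $\kappa\in\MM$ be the involution that exchanges $y_j$ and $x_{c(z)}$. It preserves $\delta$. For $s\in S$ we have
\begin{align}
z\rho_J(s)&=z\alpha(s) &&\text{if }\delta(z)>r,\label{eq:far}\\
z\kappa\rho_J(s)&=z\alpha(s)\kappa &&\text{if }\delta(z)\le(2m+1)r.\label{eq:near}
\end{align}
In the first case, no cell of color $j$ is accessed. In the second, the head stays in its box and the only cell of color $j$ that can be accessed is $c(z)$. The machine $\rho_J(s)$ then uses this cell exactly as $\alpha(s)$ uses the register $y_j$.

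Define the \emph{collar}
\[
N=\{z\in Z: r<\delta(z)\le(2m+1)r\}.
\]
Applying \eqref{eq:far} to $z\kappa$ and \eqref{eq:near} to $z$ gives
\begin{equation}\label{eq:commute}
z\kappa\alpha(s)=z\alpha(s)\kappa\qquad\text{for }z\in N.
\end{equation}

Call $z$ \emph{inner} if $\delta(z)\le(m+1)r$. Call the step from $z$ to $z\alpha(s)$ \emph{crossing} if exactly one of these two configurations is inner. Both then lie in $N$. Let $\Phi\in\MM$ be the involution that acts as $\kappa$ on inner configurations and fixes all others, and put $\alpha'(s)=\Phi\rho_J(s)\Phi$. The cocycle $\alpha'$ is equivalent to $\rho_J$.

If $z$ is inner, then $z\alpha'(s)=z\alpha(s)\kappa\Phi$ by \eqref{eq:near}. Otherwise $z\alpha'(s)=z\alpha(s)\Phi$ by \eqref{eq:far}. Together with \eqref{eq:commute}, this yields
\begin{equation}\label{eq:twist}
z\alpha'(s)=
\begin{cases}
z\kappa\alpha(s)&\text{if the step from $z$ to $z\alpha(s)$ is crossing,}\\
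z\alpha(s)&\text{otherwise.}
\end{cases}
\end{equation}

\smallskip\noindent\emph{Step 2: the components of the collar embed in $L$.}
Let $\mathcal N$ be the graph with vertex set $\Omega\times N$ and an edge labeled $s\in S$ from $(\omega,z)$ to $(\omega s,z\alpha(s))$ whenever both are vertices. It projects to the $1$-skeleton of $L$. We claim that this projection is injective on each connected component.

The cells in the box of the head have each color exactly once. So the $(J\cup\{j\})$-tape on this box, indexed by color, is an element of $\Sigma^T$. Together with $u$ and $q$ it forms a point $\theta(z)\in P$. Along an edge of $\mathcal N$ labeled $s$, the head stays in its box and accesses only cells of this box. Hence $\theta(z\alpha(s))=\theta(z)s$.

Suppose that a path in $\mathcal N$ joins $(\omega,z)$ to $(\omega,z')$. Its label represents an element of $H$, which acts trivially on $P$. Therefore $\theta(z)=\theta(z')$. But $\theta$ records $q$, $u$, and every cell or register that the path can modify. Moreover, $u$ determines the position of the head in its box. Thus $z=z'$. This proves injectivity on vertices. Injectivity on edges follows, as an edge is determined by its initial vertex and its label.

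\smallskip\noindent\emph{Step 3: the seams.}
The \emph{shape} of a component of $\mathcal N$ is the pair $(B,I)$, where $B$ is its image in $L$ and $I$ is the image of its inner vertices. Since $L$ is finite, there are finitely many shapes $(B_1,I_1),\dots,(B_\nu,I_\nu)$.

Each shape $(B,I)$ is a seam. Indeed, suppose that the boundary of a $2$-cell uses an edge $e$ of $B$ with exactly one endpoint in $I$. Lift $e$ to a component of this shape, and continue the lift around the boundary using $\alpha$. We get a closed path in $\Omega\times Z$ of length at most $m$ that contains a crossing step. Each of its configurations is within $m$ steps of an inner one and of a non-inner one, so it satisfies $r<\delta\le(2m+1)r$. The path therefore lies in the chosen component, and the boundary lies in $B$.

For a vertex $\omega$ of $B_i$, let $U_{i,\omega}$ be the set of $z\in N$ such that the component of $(\omega,z)$ has shape $(B_i,I_i)$. This set is local, because components have at most $|\Omega|$ vertices. By \eqref{eq:commute}, the map $(\omega,z)\mapsto(\omega,z\kappa)$ is an automorphism of $\mathcal N$ that preserves shapes, so $U_{i,\omega}$ is $\kappa$-invariant. Let $\sigma_{i,\omega}\in\MM$ be the involution that acts as $\kappa$ on $U_{i,\omega}$ and fixes everything else.

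\smallskip\noindent\emph{Step 4: the bendings.}
For $0\le i\le\nu$ and an edge $e=(\omega,s)$ of $L$, define a map $\alpha_i(e):Z\to Z$ as follows. Put $z\alpha_i(e)=z\kappa\alpha(s)$ if the step from $z$ to $z\alpha(s)$ is crossing and the component of $(\omega,z)$ has one of the first $i$ shapes. Otherwise put $z\alpha_i(e)=z\alpha(s)$. Then $\alpha_0=\alpha$, and $\alpha_\nu=\alpha'$ by \eqref{eq:twist}.

Assume inductively that $\alpha_{i-1}$ is an $\MM$-valued cocycle. Let $e=(\omega,s)$ be an edge of $B_i$, ending at $\omega'$. On $U_{i,\omega}$, the machine $\alpha_{i-1}(e)$ agrees with $\alpha(s)$. Since every component of the $i$th shape maps isomorphically onto $B_i$, we obtain two facts.
\begin{itemize}
\item The machine $\alpha_{i-1}(e)$ maps $U_{i,\omega}$ onto $U_{i,\omega'}$. By \eqref{eq:commute}, it follows that $\sigma_{i,\omega'}=\alpha_{i-1}(e)^{-1}\sigma_{i,\omega}\alpha_{i-1}(e)$.
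\item For every loop $\gamma$ in $B_i$ based at a vertex $\omega_0$, the machine $\alpha_{i-1}(\gamma)$ fixes $U_{i,\omega_0}$ pointwise.
\end{itemize}
By the second fact, the bending of $\alpha_{i-1}$ along $(B_i,I_i)$ by $\sigma_{i,\omega_0}$ is admissible. By the first, and since $\sigma_{i,\omega}^{-1}=\sigma_{i,\omega}$, it replaces $\alpha_{i-1}(e)$ by $\sigma_{i,\omega}\alpha_{i-1}(e)$ on the edges $e=(\omega,s)$ of $B_i$ with exactly one endpoint in $I_i$, and changes nothing else. In other words, it inserts $\kappa$ precisely at the crossing steps in components of the $i$th shape. So this bending is $\alpha_i$, which completes the induction. \qed
\end{proof}

\subsection*{Proofs for Section~\ref{sec:cubes}}

\begin{proof}[of Lemma~\ref{lem:base}]
Let $A\cong(\ZZ^d)^P$ be the group of machines in $\MM$ that keep the tape and the state, and move the head by a vector depending only on the state. By the definition of $H$, we have $\rho_T(H)\le A$. Choose a representative $g_\omega\in G$ of each $\omega\in\Omega$. Then
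\[
\varphi(\omega,s)=\rho_T(g_\omega\, s\, g_{\omega s}^{-1})
\]
is an $A$-valued cocycle, equivalent to $\rho_T$ as an $\MM$-valued cocycle.

Let $X$ be the standard cubical torus with $\pi_1X=A$, which is a Salvetti complex, and let $\beta:A\to\MM$ be the inclusion. The stabilizer in $A$ of a configuration is the kernel of the projection to the factor $\ZZ^d$ indexed by its state. So every component of $X_Z$ is the product of $\RR^d$ and a compact torus. A finite subcomplex meets finitely many components. In each, it lies in the product of a box and that torus, which is finite and locally convex. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:special}]
\emph{Step 1: canonical completion.}
Let $Y\to\Sal_\Gamma$ be a local isometry with $Y$ compact. For a vertex $a$ of $\Gamma$, the edges labeled $a$ divide the vertices of $Y$ into directed cycles and directed paths, possibly of length zero. Call these \emph{$a$-lines}. Let $\hat a$ be the permutation of the vertices that follows the outgoing $a$-edge if there is one, and otherwise returns to the start of the $a$-line.

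Let $b$ be adjacent to $a$. If one vertex of an $a$-line has an outgoing $b$-edge, then by (S1) and (S3) all of them do, and these edges carry the line isomorphically onto an $a$-line. The same holds for incoming $b$-edges. It follows that $\hat b$ is an automorphism of the directed graph of $a$-edges. In particular, it commutes with $\hat a$.

Thus $A_\Gamma$ acts on the vertices of $Y$. This defines a finite cover $\hat Y$ of $\Sal_\Gamma$ whose $1$-skeleton contains that of $Y$. Since each $\hat b$ preserves the set of $a$-edges of $Y$ for $a$ adjacent to $b$, every edge of $\hat Y$ parallel to an edge of $Y$ is itself an edge of $Y$.

\smallskip\noindent\emph{Step 2: a finite cover of $X$.}
Take a finite connected cover $X_0\to X$ with a local isometry to some $\Sal_\Gamma$. Let $Y_1,\dots,Y_h$ be the components of the fiber product $X_0\times_XC$. They have local isometries to $\Sal_\Gamma$ through $X_0$. Let $X_1\to X_0$ be the finite cover corresponding to the kernel of the action of $\pi_1X_0\le A_\Gamma$ on the vertices of all the $\hat Y_i$.

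Let $C'$ be a component of $X_1\times_XC$. It is a component of $X_1\times_{X_0}Y_i$ for some $i$, and it covers $Y_i$. Choose a vertex $(v_0,w_0)$ of $C'$. By the choice of $X_1$, there is a map $\pi:X_1\to\hat Y_i$ over $\Sal_\Gamma$ with $\pi(v_0)=w_0$. Following edges of $C'$ shows that $\pi(v)=w$ for every vertex $(v,w)$ of $C'$. Hence the local isometry $C'\to X_1$ is injective on vertices, and so it is an embedding. We regard $C'$ as a subcomplex of $X_1$, and claim:
\begin{itemize}
\item[$(*)$] if an edge $e$ of $X_1$ has an endpoint in $C'$ and is parallel to an edge of $C'$, then $e$ lies in $C'$.
\end{itemize}
Indeed, $\pi(e)$ is parallel to an edge of $Y_i$, so it lies in $Y_i$ by Step 1. It therefore lifts to an edge of $C'$ at the given endpoint. By (S2), this lift is $e$.

\smallskip\noindent\emph{Step 3: a finite cover of $X^f$.}
Attach the cylinder $C'\times[0,1]$ to $X_1$ at both ends, for each component $C'$ of $X_1\times_XC$. The result $X_2$ is a finite cover of $X^f$. Label each edge of $X_1$ by its parallelism class in $X_1$, keeping its orientation. Label the edges $\{v\}\times[0,1]$ of the cylinder over $C'$ by a new letter $t_{C'}$, and orient them from $0$ to $1$. Declare two labels adjacent if they occur on consecutive sides of some square of $X_2$. Such labels are distinct, since parallel edges of $X_1$ have the same $\Gamma$-label.

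Condition (S1) holds by construction. Condition (S2) holds because the new labels refine the old ones and each $C'$ is embedded. For (S3), consider two half-edges at a vertex with adjacent labels. If both are in $X_1$, then their $\Gamma$-labels are adjacent, so they span a corner in $X_1$. Otherwise one is labeled $t_{C'}$ and the other is parallel to an edge of $C'$. The vertex lies in $C'$, so by $(*)$ the second edge does too, and the two span a corner in the cylinder. Thus $X_2$ has a local isometry to a Salvetti complex. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:envelope}]
Represent generators of $F$ by finitely many based edge loops in $X$. For $z\in U$, their lifts to $X_Z$ starting at $z$ are closed. By tameness, these lifts and $z$ lie in a finite locally convex subcomplex $D_z$, which we may take to be connected. The map $D_z\to X$ is a local isometry. The image $E_z$ of $\pi_1(D_z,z)$ in $\pi_1X$ is finitely generated, and $\beta(E_z)$ fixes $z$.

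The set of configurations fixed by $\beta(E_z)$ is local, being the complement of finitely many supports. These sets cover $U$, so finitely many of them do, say those for $z_1,\dots,z_h$. Let $C$ be the component of $(z_1,\dots,z_h)$ in the fiber product of $D_{z_1},\dots,D_{z_h}$ over $X$. It is compact. The map $f:C\to X$ is a local isometry, because an intersection of full subcomplexes of a link is full.

The chosen loops lift to loops in $C$, so $F\le E$. Also $E\le E_{z_i}$ for every $i$, so $\beta(E)$ fixes every point of $U$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:bend}]
Let $\alpha$ be cubulated, and let $\alpha^\sigma$ be an admissible bending along $(B,I)$, based at $\omega_0$. If we replace $\alpha$ by an equivalent cocycle using elements $g_\omega$, and replace $\sigma$ by $g_{\omega_0}^{-1}\sigma g_{\omega_0}$, then the bending stays admissible and changes by the same equivalence. So we may assume that $\alpha(e)=\beta(\varphi(e))$ with $(X,\beta)$ tame. We may also assume $\sigma\ne1$.

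Apply Lemma~\ref{lem:envelope} to $U=\supp\sigma$ and the finitely generated group $F=\varphi(\pi_1(B,\omega_0))$. We obtain $f:C\to X$ and $E\ge F$ such that $\beta(E)$ fixes $U$ pointwise. In particular, $\beta(E)$ commutes with $\sigma$. Put $X'=X^f$, and extend $\beta$ to $\beta':\pi_1X'\to\MM$ by $\beta'(t)=\sigma$. Since $t$ commutes with $F$, the $\pi_1X'$-valued bending $\varphi^t$ is defined, and $\beta'(\varphi^t(e))=\alpha^\sigma(e)$ for all $e$. The complex $X'$ is compact and virtually special by Lemma~\ref{lem:special}. It remains to check the condition on finite subcomplexes of $X'_Z$.

Let $C_Z=C\times_XX_Z$, with projection $\pi:C_Z\to X_Z$. This projection has finite fibers. Since $\sigma$ commutes with $\beta(E)$, it induces an automorphism $\hat\sigma$ of the covering $C_Z\to C$. The complex $X'_Z$ is obtained from $X_Z$ by attaching $C_Z\times[0,1]$, with $(c,0)$ glued to $\pi(c)$ and $(c,1)$ glued to $\pi(\hat\sigma(c))$. The components of $C_Z$ correspond to the orbits of $\beta(E)$ in $Z$, and they are of two kinds.
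\begin{itemize}
\item A component through a point of $U$ is a single copy of $C$, and thus finite. Call such components \emph{active}.
\item On all other components, $\hat\sigma$ is the identity. Call their union $C_0$.
\end{itemize}

Let $K\subseteq X'_Z$ be a finite subcomplex. Let $C_1$ be the union of the finitely many active components $C'$ for which $C'\times(0,1)$ meets $K$. By tameness of $(X,\beta)$, there is a finite locally convex $D_0\subseteq X_Z$ that contains $K\cap X_Z$ and the images of both ends of $C_1\times[0,1]$. Put
\[
D=D_0\ \cup\ \bigl(C_1\times[0,1]\bigr)\ \cup\ \bigl((C_0\cap\pi^{-1}(D_0))\times[0,1]\bigr).
\]
This is a finite subcomplex of $X'_Z$ containing $K$. Since $\hat\sigma$ is the identity on $C_0$, we have $D\cap X_Z=D_0$.

To see that $D$ is locally convex, take a cube of dimension at least two whose edges at some corner all lie in $D$. If the cube lies in $X_Z$, then it lies in $D_0$. Otherwise it has the form $c\times[0,1]$ for a cube $c$ of $C_Z$. Its corner edge in the direction of $[0,1]$ lies in $D$, so $c\subseteq C_1$ or $c\subseteq C_0$. In the first case the cube lies in $D$. In the second, the edges of $\pi(c)$ at a corner lie in $D_0$. Hence $\pi(c)\subseteq D_0$, and again the cube lies in $D$. Thus $(X',\beta')$ is tame. \qed
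\end{proof}

\begin{proof}[of Theorem~\ref{thm:factor}]
The cocycle $\rho_T$ is cubulated by Lemma~\ref{lem:base}. By Propositions~\ref{prop:color} and~\ref{prop:bend}, if $\rho_{J\cup\{j\}}$ is cubulated, then so is $\rho_J$. As $T$ is finite, $\rho_\emptyset$ is cubulated, say by $(X,\beta)$ and $\varphi$. Evaluating $\varphi$ on loops at the base vertex of $L$ gives a homomorphism $\varphi:H\to\pi_1X$. There is $g\in\MM$ with $\rho_\emptyset(h)=g^{-1}\beta(\varphi(h))g$ for all $h\in H$. Hence $\ker\varphi\le\ker\rho_\emptyset=\ker\rho$.

For the last claim, choose $H_1\le H$, normal and of finite index in $G$, such that $\varphi(H_1)$ embeds in a right-angled Artin group $A$. The group $H_1\cap\ker\varphi$ is normal in $H_1$, so it has finitely many conjugates in $G$. Their intersection $K$ is normal in $G$ and contained in $\ker\rho$. The group $H_1/K$ embeds in a finite direct power of $A$, which is again a right-angled Artin group. So $G/K$ is the required quotient. \qed
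\end{proof}

\subsection*{Proofs for Sections~\ref{sec:subgroups} and~\ref{sec:comp}}

\begin{proof}[of Proposition~\ref{prop:converse}]
Every right-angled Artin group embeds in a right-angled Coxeter group \cite{DJ00}. If a subgroup of index $e$ in a group embeds in $W_\Gamma$, then the whole group embeds in $W_\Gamma^e\rtimes\Sym(e)$. So it suffices to realize this wreath product. Our machines ignore the state and use only the row of the tape that contains the head.

Let $1,\dots,v$ be the vertices of $\Gamma$, and let $v+1$ be an extra letter adjacent to nothing. Fix $\lambda\ge\max(e,v+5)$, and encode the letter $a$ by the word $110^a10^{\lambda-3-a}$. Call an occurrence of a code word a \emph{block}. Blocks cannot overlap, since a code word ends in $0$ and contains $11$ only at its start. Two blocks are \emph{$a$-linked} if the left one encodes $a$, and the right one follows it immediately and encodes a letter that is neither equal nor adjacent to $a$. A block belongs to at most two links. If it belongs to two, their letters are distinct and nonadjacent.

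For $a\le v$ and $i\le e$, let $a^{(i)}$ move a head on the $i$th cell of a block to the $i$th cell of the block $a$-linked to it, if there is one. In all other cases it does nothing. These machines are involutions. The machines $a^{(i)}$ and $b^{(i')}$ have disjoint supports if $i\ne i'$ or if $a$ and $b$ are adjacent. Let $\Sym(e)$ move the head among the first $e$ cells of each block. This defines an action of $W_\Gamma^e\rtimes\Sym(e)$ by finite-state automata. It is faithful provided that each factor $W_\Gamma$ acts faithfully.

Let $a_1\cdots a_N$ be a shortest word for a nontrivial element of $W_\Gamma$. Put $i_1=1$. As long as possible, let $i_{h+1}$ be the least index greater than $i_h$ whose letter is not adjacent to $a_{i_h}$. This letter differs from $a_{i_h}$, since otherwise the word could be shortened. Let $b_1,\dots,b_p$ be the selected letters. Write consecutive blocks encoding $b_1,\dots,b_p,v+1$ on a tape of zeros, and start the head on the appropriate cell of the first block. Each selected letter moves the head one block to the right. Every other letter is adjacent to the last selected one, so it differs from the letters of the links at the current block, and does nothing. The head ends $p\ge1$ blocks to the right, so the element acts nontrivially. \qed
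\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Each of the first three conditions implies the fourth, by Theorem~\ref{thm:factor} applied to an injective $\rho$. The fourth implies the others by Proposition~\ref{prop:converse}. \qed
\end{proof}

\begin{proof}[of Corollaries~\ref{cor:structure} and~\ref{cor:rigid}]
Right-angled Artin groups are torsion-free and linear over $\ZZ$ \cite{DJ00}. They have no distortion elements, since they act properly and cocompactly on CAT(0) spaces \cite{BH99}. Each of their subgroups is abelian or maps onto the free group of rank two \cite{AM15}. Linearity over $\ZZ$ implies residual finiteness, and it passes to finite-index overgroups by inducing the representation. A distortion element of $G$ has a power that is distorted in any given finite-index subgroup, and hence in any finitely generated group containing that subgroup. Corollary~\ref{cor:structure} now follows from Theorem~\ref{thm:factor}.

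For Corollary~\ref{cor:rigid}, the quotient of $G$ given by Theorem~\ref{thm:factor} is large or virtually abelian, by the same facts. It cannot be large, since $G$ is not. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:limit}]
Let $\Lambda\le\RTM(\ZZ^d,n,k)$ be generated by a finite set $S$. Let $G_m$ be the group presented by $S$ and all relations of $\Lambda$ of length at most $m$. By Theorem~\ref{thm:factor}, the map $G_m\to\Lambda$ factors through a quotient $\bar G_m$ that virtually embeds in a right-angled Artin group. The groups $\bar G_m$ and $\Lambda$ have the same relations of length at most $m$, so $\bar G_m$ converges to $\Lambda$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:torsion}]
By Theorem~\ref{thm:factor}, the kernel $H$ of the action on $P$ embeds in the fundamental group of a nonpositively curved cube complex, so it is torsion-free. Since $g^e\in H$, either $g^e=1$ and the order of $g$ is $e$, or $g$ has infinite order. Local rules of inverses and products of machines can be computed, and equality of machines is decidable \cite{BKS16}. So from the presentation and the local rules we can compute $\ell$, the action on $P$ and the number $e$, and then test whether $g^e=1$. \qed
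\end{proof}

\end{document}
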